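\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\G}{\mathfrak G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\U}{\mathrm U}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\begin{document}

\title[Edge colourings, poset polytopes and birational maps]
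{Edge colourings, poset polytopes and birational maps to Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Minkowski sum property of Feigin's poset polytopes,
for an arbitrary finite poset. The proof consists of one edge colouring of a
bipartite graph and one count. It uses no linear programming, flows or tableaux,
and it yields the Greene--Kleitman theorem as a special case. We also give direct
proofs of the accompanying theorems on monomial bases and on the graph closure of
the birational map from a projective space to a Grassmannian.
\end{abstract}

\maketitle

\section*{Introduction}

Let $L=L^-\oplus L^+$ be a complex vector space with $\dim L^-=d$ and
$\dim L^+=n-d$, where $1\le d<n$, and put $\fa=\Hom(L^-,L^+)$. Sending a linear map
to its graph defines a birational map from $\bP(\bC\oplus\fa)$ to the Grassmannian
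$\Gr(d,n)$. The closure $\G(d,n)$ of the graph of this birational map was studied by
Borovik, Sturmfels and Sverrisd\'ottir \cite{BSS} and by Feigin \cite{F}. The paper
\cite{F} contains a geometric, an algebraic and a combinatorial theorem. Our main
goal is a simple proof of the last one, Theorem \ref{C} below, on which the monomial
bases and toric degenerations of \cite{F} rest. We reprove the other two as well, and
no result of \cite{F} is assumed.

The geometric theorem concerns the projection $\varphi:\G(d,n)\to\Gr(d,n)$ and the
strata $X_k=\{U:\dim(U\cap L^+)=k\}$, $0\le k\le\min(d,n-d)$.

\begin{thmA}\label{A}
Over $X_0\sqcup X_1$ the projection $\varphi$ is bijective. Over $X_k$, $k\ge1$, it is
a bundle with fiber $\bP^{k^2-1}$.
\end{thmA}

For a subset $Q$ of a finite poset $P$, let $w(Q)$ be the least number of chains
covering $Q$. Given integers $m,M\ge0$, consider the polytope
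\[
X(m,M)=\Bigl\{x\in\bR_{\ge0}^P:\ \sum_{\al\in Q}x_\al\le m\,w(Q)+M
\ \text{ for all } Q\subset P\Bigr\}
\]
and its set of integer points $S(m,M)$. The homogeneous components of the coordinate
ring of $\G(d,n)$ are dual to certain cyclic $\fa$-modules $L_{m,M}$, with cyclic
vectors $\ell_{m,M}$. The matrix units $f_\al\in\fa$ are labeled by a product $P$ of two
chains, and for this poset one has the following generalization of the FFLV bases
\cite{FFL1}.

\begin{thmA}\label{B}
The space $L_{m,M}$ has a basis consisting of the vectors
$\prod_\al f_\al^{s_\al}\,\ell_{m,M}$ with $s\in S(m,M)$.
\end{thmA}

The combinatorial theorem holds for every finite poset.

\begin{thmA}\label{C}
Each $X(m,M)$ is a lattice polytope, and for all nonnegative integers $m_1,m_2,M_1,M_2$
\begin{align*}
S(m_1,M_1)+S(m_2,M_2)&=S(m_1+m_2,M_1+M_2),\\
X(m_1,M_1)+X(m_2,M_2)&=X(m_1+m_2,M_1+M_2).
\end{align*}
\end{thmA}

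The original proof, by Feigin and Samotij \cite[Appendix]{F}, uses total unimodularity
and linear programming duality. Feigin and Makhlin \cite{FM} recently gave another
proof for a product of two chains, based on the RSK correspondence and Greene's
theorem; they also extend Theorem \ref{B} to a larger family of modules. For general
$P$, Theorem \ref{C} is a weighted form of the Greene--Kleitman theorem \cite{GK}
(see Remark \ref{rem:GK}), so quoting that theorem would only move the difficulty. Its
standard short proofs go through linear programming \cite{HS}, through minimum cost flows
and their potentials (\cite{Fr}, \cite[Chapter 14]{Sch}, and recently \cite{LSY} for
digraphs), or through Dilworth's theorem for the product of $P$ with a chain, followed
by a rearrangement of the resulting partition \cite{Sa,Pe}.

Our argument needs no dual solution and no min-max theorem, not even Dilworth's. As in
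\cite{F}, we lower $M$ by lowering one coordinate of a point. If no coordinate can be
lowered, then there are $N$ tight inequalities whose sets $Q$ have no common element.
An edge colouring regroups these $N$ sets into $N-1$ sets, which gives $NM\le(N-1)M$.
The only tool is K\"onig's edge colouring theorem \cite{K}, whose proof takes a few
lines and is included. The encoding of chains by matchings is due to Fulkerson
\cite{Fu}, and diagonal entries marking omitted elements are familiar from linear
programming treatments such as \cite{HS}. We have not seen the regrouping argument
elsewhere.

For Theorem \ref{B} we replace the straightening procedure of \cite{F} by a single limit
of matrices of bounded rank. This device is adapted from the combinatorial and tropical
approaches to secant varieties \cite{SS,Dr}. The use of leading monomials is standard
in this setting (see \cite{FFL2,BSS}).

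Section \ref{comb} contains the proof of Theorem \ref{C}. Section \ref{alg} treats
Theorem \ref{B} together with the defining relations of $L_{m,M}$, and Section \ref{geom}
treats Theorem \ref{A} and the toric degenerations. K\"onig's argument is recalled in
Appendix \ref{app}.

\section{Combinatorics}\label{comb}

Throughout this section $P$ is any finite poset. We write $x(Q)=\sum_{\al\in Q}x_\al$,
and denote by $\one_Q$ the indicator vector of $Q$ and by $e_\al$ the unit vectors. Note
that $w(\emptyset)=0$, that $w$ is monotone under inclusion, and that $Q$ can be
partitioned into $w(Q)$ nonempty chains.

\begin{example}\label{ex}
The set $S(0,1)$ consists of $0$ and the vectors $e_\al$. A nonnegative vector $x$ lies in
$X(m,0)$ if and only if $x(C)\le m$ for every chain $C$. Thus $X(1,0)$ is Stanley's chain
polytope \cite{St}, and $S(1,0)$ consists of the indicator vectors of antichains, the
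empty one included.
\end{example}

K\"onig's theorem (Theorem \ref{konig}) says that the edges of a bipartite multigraph with
all degrees at most $k$ can be coloured with $k$ colours so that edges with a common vertex
get different colours. We use it once, in the following lemma.

\begin{lem}\label{regroup}
If $Q_1,\dots,Q_N\subset P$, $N\ge1$, have no common element, then there are
$R_1,\dots,R_{N-1}\subset P$ such that
\[
\sum_{k=1}^{N-1}\one_{R_k}=\sum_{i=1}^N\one_{Q_i},\qquad
\sum_{k=1}^{N-1}w(R_k)\le\sum_{i=1}^N w(Q_i).
\]
\end{lem}

\begin{proof}
Let $\mu_\al\le N-1$ be the number of indices $i$ with $\al\in Q_i$. We build a bipartite
multigraph with two vertices $\al',\al''$ for each $\al\in P$. Partition each $Q_i$ into
$w(Q_i)$ chains, and for any two consecutive elements $\al<\be$ of each chain draw an edge
$\al'\be''$, called a \emph{link}. The set $Q_i$ contributes $|Q_i|-w(Q_i)$ links, and each of
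$\al',\al''$ meets at most $\mu_\al$ links in total. Add $N-1-\mu_\al$ parallel edges
$\al'\al''$ for each $\al$. All degrees are at most $N-1$, so we can colour the edges with
$1,\dots,N-1$ by K\"onig's theorem. Put
\[
R_k=\{\al\in P:\ \text{no edge $\al'\al''$ has colour $k$}\}.
\]
Each $\al$ lies in exactly $\mu_\al$ of these sets, which is the first claim.

Let $c_k$ be the number of links of colour $k$. If $\al'\be''$ is one of them, then
$\al,\be\in R_k$ and $\al<\be$. These links give each element at most one successor and at most
one predecessor, so they join the elements of $R_k$ into $|R_k|-c_k$ chains. Hence
\[
\sum_k w(R_k)\le\sum_k|R_k|-\sum_k c_k
=\sum_i|Q_i|-\sum_i\bigl(|Q_i|-w(Q_i)\bigr)=\sum_i w(Q_i).\qedhere
\]
\end{proof}

\begin{thm}\label{decomp}
The set $S(m,M)$ is the Minkowski sum of $m$ copies of $S(1,0)$ and $M$ copies of $S(0,1)$.
\end{thm}

\begin{proof}
Adding inequalities shows that the sum is contained in $S(m,M)$. Conversely, let
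$x\in S(m,M)$ be nonzero; we use induction on $m+M$. Replacing $P$ by the support of $x$, we
may assume that all $x_\al\ge1$.

Let $M\ge1$. It suffices to find $\al$ with $x-e_\al\in S(m,M-1)$. Suppose there is none.
Then for each $\al\in P$ some set $Q_\al$ satisfies $(x-e_\al)(Q_\al)\ge m\,w(Q_\al)+M$. Since
$x\in S(m,M)$, this forces
\[
\al\notin Q_\al,\qquad x(Q_\al)-m\,w(Q_\al)=M.
\]
The $N=|P|$ sets $Q_\al$ have no common element, so Lemma \ref{regroup} gives
\[
NM=\sum_{\al\in P}\bigl(x(Q_\al)-m\,w(Q_\al)\bigr)
\le\sum_{k=1}^{N-1}\bigl(x(R_k)-m\,w(R_k)\bigr)\le(N-1)M,
\]
a contradiction.

Let $M=0$, so that $m\ge1$. As in \cite{Mi}, take the antichain $A$ of minimal elements of
$P$. Every maximal chain meets $A$, so $x-\one_A\in S(m-1,0)$ by Example \ref{ex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The identity for the sets $S$ is immediate from Theorem \ref{decomp}. Let $\Delta$ and
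$\Delta'$ be the convex hulls of $S(1,0)$ and $S(0,1)$. Clearly
$m\Delta+M\Delta'\subset X(m,M)$. A vertex $x$ of $X(m,M)$ is rational, so $kx\in S(km,kM)$ for
some integer $k\ge1$, and Theorem \ref{decomp} gives $x\in m\Delta+M\Delta'$. Therefore
\[
X(m,M)=m\Delta+M\Delta'.
\]
The right hand side is a lattice polytope and is additive in $(m,M)$.
\end{proof}

\begin{rem}\label{rem:GK}
The Greene--Kleitman theorem states that, for $m\ge1$, the largest size of a union of $m$
antichains equals the minimum of $\sum_i\min(|C_i|,m)$ over all partitions of $P$ into chains
$C_i$. The inequality $\le$ is obvious. For the other one, choose $Q$ maximizing
$|Q|-m\,w(Q)$ and call the maximum $M$. Then $\one_P\in S(m,M)$, so by Theorem \ref{decomp}
some $m$ antichains cover at least $|P|-M$ elements. The partition of $P$ into $w(Q)$ chains in
$Q$ and singletons has $\sum_i\min(|C_i|,m)\le m\,w(Q)+|P|-|Q|=|P|-M$, as required.
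Conversely, the Greene--Kleitman theorem implies Theorem \ref{decomp} if one replaces each
$\al\in P$ by a chain of $x_\al$ elements.
\end{rem}

\section{Algebra}\label{alg}

\subsection{The setup}
Choose bases $\ell_1,\dots,\ell_d$ of $L^-$ and $\ell_{d+1},\dots,\ell_n$ of $L^+$. From now on
\[
P=\{(i,j):\ 1\le i\le d\le j<n\}
\]
with the coordinatewise order. The abelian Lie algebra $\fa\subset\msl_n$ has the basis
$f_{i,j}=E_{j+1,i}$, $(i,j)\in P$, and $\U(\fa)=\bC[f_\al]_{\al\in P}$. We identify
$A=\sum A_{i,j}f_{i,j}$ with the matrix $(A_{i,j})$, and write $f^s=\prod_\al f_\al^{s_\al}$.

Let $V=\bC v\oplus\fa$ be the $\fa$-module in which $A\in\fa$ sends $v$ to $A$ and kills the
second summand. With $\ell=\ell_1\wedge\dots\wedge\ell_d$, the modules of \cite{F} are
\[
L_{m,M}=\U(\fa)\ell_{m,M},\qquad
\ell_{m,M}=\ell^{\otimes m}\otimes v^{\otimes M}\in(\Lambda^dL)^{\otimes m}\otimes V^{\otimes M}.
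\]
The Lie algebra $\fl\subset\msl_n$ of maps preserving $L^-$ and $L^+$ acts on $\fa$ by
commutators, on $\Lambda^dL$ as usual, and on $V$ with $\fl v=0$. It preserves the line
$\bC\ell_{m,M}$, so the annihilator $I=I_{m,M}\subset\U(\fa)$ of $\ell_{m,M}$ is $\fl$-stable.
Let $J$ be the smallest $\fl$-stable ideal of $\U(\fa)$ containing the monomials
\begin{equation}\label{rel}
f_{\al_1}^{b_1}\cdots f_{\al_r}^{b_r},\qquad r\ge1,\quad b_1+\dots+b_r>rm+M.
\end{equation}
We prove Theorem \ref{B} in the following stronger form.

\begin{thm}\label{basis}
The vectors $f^s\ell_{m,M}$, $s\in S(m,M)$, are a basis of $L_{m,M}$, and $I=J$.
\end{thm}

\begin{rem}
In \cite{F} the space $L_{m,M}$ is regarded as a module over the degenerate algebra
$\msl_n^{(d)}=\fp_d\ltimes\fa$, where $\fp_d$ is the parabolic subalgebra preserving $L^-$. The
nilradical of $\fp_d$ acts by zero both on $\fa$ and on $L_{m,M}$, so $\fp_d$ acts through $\fl$.
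Thus $I=J$ is the statement of \cite{F} that \eqref{rel} are the defining relations.
\end{rem}

\subsection{The dual space}
Let $f_\al$ act as $\partial/\partial z_\al$ on the ring $\bC[z_\al]_{\al\in P}$ of polynomial
functions on $\fa$. For an ideal $K\subset\U(\fa)$, let $K^\perp$ be the space of polynomials
killed by $K$. If $K$ contains all monomials of large degree, as $I$ and $J$ do, then the pairing
$(D,F)\mapsto(DF)(0)$ identifies $K^\perp$ with $(\U(\fa)/K)^*$. In particular,
$I^\perp\simeq L_{m,M}^*$. We count the constant $1$ as a minor of size zero.

\begin{lem}\label{dual}
\begin{enumerate}
\item[(a)] One has $J\subset I$, hence $I^\perp\subset J^\perp$.
\item[(b)] The space $I^\perp$ is spanned by the products of $m$ minors of $(z_{i,j})$ and $M$
polynomials of degree at most one.
\item[(c)] If $F\in J^\perp$ and $A,B\in\fa$, with $B$ of rank $r$, then $F(A+yB)$ has degree at
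most $rm+M$ in $y$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $f_\al^2\ell=0$, a monomial in $f_{\al_1},\dots,f_{\al_r}$ of degree greater than $r$
kills $\ell$. A monomial of degree greater than one kills $v$. By the Leibniz rule the monomials
\eqref{rel} lie in $I$, and $I$ is $\fl$-stable.

(b) For a linear form $\xi$ on $(\Lambda^dL)^{\otimes m}\otimes V^{\otimes M}$ put
$F_\xi(A)=\xi(\exp(A)\ell_{m,M})$. Then $(DF_\xi)(0)=\xi(D\ell_{m,M})$ for $D\in\U(\fa)$, so the
polynomials $F_\xi$ make up $I^\perp$. It remains to note that
\[
\exp(A)\ell_{m,M}=\bigl((\ell_1+A\ell_1)\wedge\dots\wedge(\ell_d+A\ell_d)\bigr)^{\otimes m}
\otimes(v+A)^{\otimes M},
\]
and that the coordinates of the wedge product are, up to sign, the minors of $A$.

(c) We may assume $r\ge1$. The ideal $J$ is stable under the connected group
$SL(L^-)\times SL(L^+)$, whose Lie algebra lies in $\fl$. This group moves $B$ to a linear
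combination of $r$ of the $f_\al$, and the $(rm+M+1)$-st power of such a combination lies in $J$
by \eqref{rel}. So $B^{rm+M+1}\in J$, that is, the derivative of $F$ of order $rm+M+1$ in the
direction $B$ vanishes.
\end{proof}

\subsection{Bases}
Fix positive reals $\theta_{i,j}$, linearly independent over $\mathbb Q$, with
\begin{equation}\label{monge}
\theta_{i,j'}+\theta_{i',j}>\theta_{i,j}+\theta_{i',j'}\qquad\text{for } i<i',\ j<j'.
\end{equation}
A generic small perturbation of $n^2-ij$ will do. The \emph{leading exponent} of a nonzero
polynomial is the exponent $s$ of its monomial $z^s$ with the largest value of $\theta\cdot s$.
By \eqref{monge}, the leading monomial of a minor is its antidiagonal. The antidiagonals of
square submatrices are exactly the antichains of $P$, so the leading exponents of the minors form
the set $S(1,0)$.

The next lemma is the classical north-west corner rule for Monge arrays \cite{H}.

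\begin{lem}\label{corner}
For every chain $C\subset P$ there are reals $p_i,q_j$ such that $p_i+q_j\le\theta_{i,j}$ on $P$,
with equality on $C$.
\end{lem}

\begin{proof}
Enlarge $C$ to a lattice path from $(1,d)$ to $(d,n-1)$. Each step enters a new row or a new
column, so the equations $p_i+q_j=\theta_{i,j}$, $(i,j)\in C$, can be solved one after another.
The numbers $\delta_{i,j}=\theta_{i,j}-p_i-q_j$ vanish on $C$ and satisfy \eqref{monge}. We check,
by induction along the path, that $\delta\ge0$ at all points below the current one in $P$. A step
from $(i,j)$ to $(i+1,j)$ adds the points $(i+1,k)$, $k\le j$, and for $k<j$ inequality
\eqref{monge} gives $\delta_{i+1,k}>\delta_{i,k}\ge0$. A step to $(i,j+1)$ is symmetric.
\end{proof}

\begin{prop}\label{lead}
The leading exponent $s$ of any nonzero $F\in J^\perp$ lies in $S(m,M)$.
\end{prop}

\begin{proof}
Let $Q\subset P$. Cover $Q$ by $r=w(Q)$ chains, and let $p_i^{(k)},q_j^{(k)}$ be given by Lemma
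\ref{corner} for the $k$-th chain. For real $t>0$ define matrices
\[
A(t)_{i,j}=t^{\theta_{i,j}},\qquad B(t)_{i,j}=\sum_{k=1}^r t^{p_i^{(k)}}\,t^{q_j^{(k)}}.
\]
The rank of $B(t)$ is at most $r$. As $t\to\infty$, the number $t^{-\theta_\al}B(t)_\al$ tends to a
finite limit $\nu_\al$, and $\nu_\al\ge1$ for $\al\in Q$. If $c\ne0$ is the coefficient of $z^s$ in
$F$, we get, coefficientwise in $y$,
\[
\lim_{t\to\infty}t^{-\theta\cdot s}F\bigl(A(t)+yB(t)\bigr)=c\prod_{\al\in P}(1+\nu_\al y)^{s_\al}.
\]
The left hand side has degree at most $rm+M$ by Lemma \ref{dual}(c), and the right hand side has
degree at least $s(Q)$. Hence $s(Q)\le m\,w(Q)+M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
Leading exponents add under multiplication. By Theorem \ref{decomp} and Lemma \ref{dual}(b), every
$s\in S(m,M)$ is therefore the leading exponent of an element of $I^\perp$. The dimension of a space
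of polynomials is the number of its leading exponents, so Lemma \ref{dual}(a) and Proposition
\ref{lead} give
\[
|S(m,M)|\le\dim I^\perp\le\dim J^\perp\le|S(m,M)|.
\]
Thus $I=J$ and $\dim L_{m,M}=|S(m,M)|$. If the vectors $f^s\ell_{m,M}$, $s\in S(m,M)$, did not span
$L_{m,M}$, some nonzero $F\in I^\perp$ would have $(f^sF)(0)=0$ for all $s\in S(m,M)$. This fails
when $s$ is the leading exponent of $F$.
\end{proof}

\section{Geometry}\label{geom}

For $A\in\fa$ let $\Gamma_A=\{u+Au:\ u\in L^-\}$. By definition, $\G(d,n)$ is the closure in
$\bP(\bC\oplus\fa)\times\Gr(d,n)$ of the set of pairs $([1:A],\Gamma_A)$.

\subsection{The fibers}
Write $u=u^-+u^+$ for the decomposition of $u\in L^-\oplus L^+$. For $U\in X_k$ put
$U^+=U\cap L^+$ and $U^-=\{u^-:u\in U\}$. Both $U^+$ and $L^-/U^-$ have dimension $k$.

\begin{thm}\label{incidence}
A pair $([t:f],U)$ lies in $\G(d,n)$ if and only if
\[
tu+f(u)\in U\ \text{ for all } u\in L^-,\qquad f(u^-)=tu^+\ \text{ for all } u\in U.
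\]
\end{thm}

For $t=0$ the conditions read $\mathrm{Im}\,f\subset U^+$ and $U^-\subset\ker f$. This is the
description of the fibers outside $X_0$ found in \cite{F}.

\begin{proof}
The conditions are closed and hold for the pairs $([1:A],\Gamma_A)$, so they hold on $\G(d,n)$.
Conversely, assume that they hold. If $t\ne0$, the first one gives $U=\Gamma_{f/t}$ and we are done.

If $t=0$, then $f\in\Hom(L^-/U^-,U^+)$. Isomorphisms are dense in this space and $\G(d,n)$ is closed,
so we may assume that $f$ is one. Choose a complement $W$ to $U^-$ in $L^-$, and choose $A\in\fa$
with $u+Au\in U$ for all $u\in U^-$. For $\varepsilon\ne0$ the space $\Gamma_{A+f/\varepsilon}$ is
spanned by the vectors
\[
u+Au\quad(u\in U^-),\qquad \varepsilon(u+Au)+f(u)\quad(u\in W).
\]
At $\varepsilon=0$ these vectors span $U$, because $f(W)=U^+$. Hence
$\Gamma_{A+f/\varepsilon}\to U$ as $\varepsilon\to0$, while $[1:A+f/\varepsilon]\to[0:f]$.
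\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A point $U\in X_0$ equals $\Gamma_A$ for a unique $A$. Here $t=0$ would force $f=0$, so the fiber is
the point $[1:A]$. For $k\ge1$ no point of $X_k$ is a graph, so $t=0$ over $X_k$. The spaces $U^\pm$
form vector bundles on $X_k$, and $\varphi^{-1}(X_k)$ is the projectivization of the bundle
$\Hom(L^-/U^-,U^+)$ of rank $k^2$.
\end{proof}

\subsection{Coordinate rings and degenerations}
Let $m,M>0$. The Pl\"ucker, Veronese and Segre maps give a closed embedding of
$\bP(\bC\oplus\fa)\times\Gr(d,n)$ which sends $([1:A],\Gamma_A)$ to the line through
$\exp(A)\ell_{m,M}$. So $\G(d,n)$ is the closure of the orbit of the cyclic line in $\bP(L_{m,M})$,
and we recover the remaining application in \cite{F} (see also \cite{BSS}).

\begin{cor}
The homogeneous coordinate ring of $\G(d,n)\subset\bP(L_{m,M})$ is $\bigoplus_{k\ge0}L_{km,kM}^*$.
It degenerates flatly to the coordinate ring of the toric variety of $X(m,M)$.
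\end{cor}

\begin{proof}
Restrict to the dense subset $\fa\subset\G(d,n)$. By Lemma \ref{dual}(b), the coordinate ring becomes
the subalgebra $\bigoplus_k I_{km,kM}^\perp\,\tau^k$ of $\bC[z_\al][\tau]$. By the proof of Theorem
\ref{basis}, its initial algebra is spanned by the monomials $z^s\tau^k$, $s\in S(km,kM)$. This is
the semigroup algebra of the cone over $X(m,M)$, and it is generated in degree one by Theorem
\ref{C}. Finally, a graded subalgebra of a polynomial ring whose initial algebra is finitely
generated degenerates flatly to that initial algebra \cite{CHV}.
\end{proof}

\appendix
\section{A proof of the edge colouring theorem}\label{app}

The following statement and its proof are due to K\"onig \cite{K}.

\begin{thm}\label{konig}
If all degrees of a finite bipartite multigraph are at most $k$, then its edges can be coloured with
$k$ colours so that edges with a common vertex have different colours.
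\end{thm}

\begin{proof}
Remove an edge $uv$ and colour the other edges by induction. Some colour $a$ is missing at $u$, and
some colour $b$ is missing at $v$. If $a$ is also missing at $v$, give $uv$ the colour $a$. Otherwise
take the maximal path from $v$ whose edges have colours $a,b,a,\dots$. It enters the side of the graph
containing $u$ only along edges of colour $a$, so it avoids $u$. Interchange $a$ and $b$ on this path,
and give $uv$ the colour $a$.
\end{proof}

\begin{thebibliography}{FFL2}

\bibitem[BSS]{BSS} V.~Borovik, B.~Sturmfels, S.~Sverrisd\'ottir,
\emph{Coupled cluster degree of the Grassmannian}, arXiv:2310.15474.

\bibitem[CHV]{CHV} A.~Conca, J.~Herzog, G.~Valla,
\emph{Sagbi bases with applications to blow-up algebras}, J. Reine Angew. Math. 474 (1996), 113--138.

\bibitem[Dr]{Dr} J.~Draisma,
\emph{A tropical approach to secant dimensions}, J. Pure Appl. Algebra 212 (2008), 349--363.

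\bibitem[F]{F} E.~Feigin,
\emph{Birational maps to Grassmannians, representations and poset polytopes}, with an appendix in
collaboration with W.~Samotij, Algebr. Represent. Theory 27 (2024), 1981--1999; arXiv:2403.10074.

\bibitem[FFL1]{FFL1} E.~Feigin, G.~Fourier, P.~Littelmann,
\emph{PBW filtration and bases for irreducible modules in type $A_n$}, Transform. Groups 16 (2011), 71--89.

\bibitem[FFL2]{FFL2} E.~Feigin, G.~Fourier, P.~Littelmann,
\emph{Favourable modules: filtrations, polytopes, Newton--Okounkov bodies and flat degenerations},
Transform. Groups 22 (2017), 321--352.

\bibitem[FM]{FM} E.~Feigin, I.~Makhlin,
\emph{Truncated Grassmannians: polytopes, representations, and Cauchy formulas}, arXiv:2610.40891.

\bibitem[Fr]{Fr} A.~Frank,
\emph{On chain and antichain families of a partially ordered set}, J. Combin. Theory Ser. B 29 (1980), 176--184.

\bibitem[Fu]{Fu} D.~R.~Fulkerson,
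\emph{Note on Dilworth's decomposition theorem for partially ordered sets}, Proc. Amer. Math. Soc. 7 (1956), 701--702.

\bibitem[GK]{GK} C.~Greene, D.~J.~Kleitman,
\emph{The structure of Sperner $k$-families}, J. Combin. Theory Ser. A 20 (1976), 41--68.

\bibitem[H]{H} A.~J.~Hoffman,
\emph{On simple linear programming problems}, Proc. Sympos. Pure Math. 7 (1963), 317--327.

\bibitem[HS]{HS} A.~J.~Hoffman, D.~E.~Schwartz,
\emph{On partitions of a partially ordered set}, J. Combin. Theory Ser. B 23 (1977), 3--13.

\bibitem[K]{K} D.~K\"onig,
\emph{\"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre}, Math. Ann. 77 (1916), 453--465.

\bibitem[LSY]{LSY} H.~Lei, Y.~Shi, Z.~Yang,
\emph{Proof of Linial's conjectures on path partitions and colourings of digraphs}, arXiv:2612.28170.

\bibitem[Mi]{Mi} L.~Mirsky,
\emph{A dual of Dilworth's decomposition theorem}, Amer. Math. Monthly 78 (1971), 876--877.

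\bibitem[Pe]{Pe} H.~Perfect,
\emph{Addendum to ``A short proof of the existence of $k$-saturated partitions of partially ordered sets''},
Glasgow Math. J. 25 (1984), 31--33.

\bibitem[Sa]{Sa} M.~Saks,
\emph{A short proof of the existence of $k$-saturated partitions of partially ordered sets}, Adv. Math. 33 (1979), 207--211.

\bibitem[Sch]{Sch} A.~Schrijver,
\emph{Combinatorial optimization: polyhedra and efficiency}, Springer, 2003.

\bibitem[St]{St} R.~P.~Stanley,
\emph{Two poset polytopes}, Discrete Comput. Geom. 1 (1986), 9--23.

\bibitem[SS]{SS} B.~Sturmfels, S.~Sullivant,
\emph{Combinatorial secant varieties}, Pure Appl. Math. Q. 2 (2006), 867--891.

\end{thebibliography}

\end{document}
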